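# Exact Minimax Error Probabilities for Heavy-Tailed Mean Estimation via Dithered M-Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta_n(\Delta)$ be the minimax probability of missing a mean by more than $\Delta$ on a given side, from $n$ observations in a symmetric moment class. Van Parys and Zwart (2026) identified its exponential rate $r(\Delta)$. We show that for every such class $\beta_n(\Delta)$ has exact order $n^{-1/2}e^{-nr(\Delta)}$, and we identify the sharp constant. For the bounded variance class we determine $\beta_n(\Delta)$ itself. For every even $n$ it equals the Student tail $\Pr[t_n>\sqrt n\,\Delta/\sigma]$, as soon as this tail is below an absolute constant $\beta_0$. Thus, at every error level $\beta\le\beta_0$, the smallest distribution-free margin is exactly $\sigma t_{n,1-\beta}/\sqrt n$. The optimal estimators solve a monotone estimating equation with a random right-hand side.

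## 1 Introduction

We observe independent $X_1,\dots,X_n$ whose common law lies, for some unknown $\mu$, in
$$\mathcal C_\mu=\{P:\ E_PX=\mu,\ E_P\phi(X-\mu)\le B\}.$$
The function $\phi:\mathbb R\to\mathbb R_+$ is even, continuous, super-linear and non-decreasing on $[0,\infty)$, and $\phi(0)<B$. For a margin $\Delta>0$, put
$$\beta_n(\Delta)=\inf_{\hat\mu}\ \sup_{\mu,\,P\in\mathcal C_\mu}\ \max\{P[\hat\mu>\mu+\Delta],\ P[\hat\mu<\mu-\Delta]\}.$$
Estimators may use auxiliary randomness unless stated otherwise. The main theorem of van Parys and Zwart (2026) states that $\beta_n(\Delta)\le e^{-nr(\Delta)}$ and $\beta_n(\Delta)=e^{-nr(\Delta)+o(n)}$, where
$$r(\Delta)=-\log\sup_{P_\pm\in\mathcal C_{\pm\Delta}}\int\sqrt{dP_-\,dP_+}.\tag{1}$$

We determine the sub-exponential factor that this leaves open. For every class,
$$\limsup_{n\to\infty}\sqrt n\,e^{nr(\Delta)}\beta_n(\Delta)=\Gamma(\Delta),$$
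where $\Gamma(\Delta)$ is read off from the least-favorable pairs, and the lower limit is positive. For the bounded variance class ($\phi(x)=x^2$, $B=\sigma^2$) we prove the finite-sample identity
$$\beta_n(\Delta)=\Pr[t_n>\sqrt n\,\Delta/\sigma]$$
whenever $n$ is even and the right side is at most $\beta_0$. Here $t_n$ has Student's law with $n$ degrees of freedom.

### 1.1 Related Work

**Bounded variance class.** Catoni (2012) obtained the margin $\sigma\sqrt{2\log(1/\beta)/(n-2\log(1/\beta))}$ and the Gaussian lower bound $\sigma\Phi^{-1}(1-\beta)/\sqrt n$. Van Parys and Zwart improved the upper bound to $\beta_n(\Delta)\le(1+\Delta^2/\sigma^2)^{-n/2}$. Lee and Valiant (2021) attain the leading constant without knowing $\sigma$. Gupta, Hopkins and Price (2024) and Rubtsov (2026) study that constant in higher dimensions. These results control $\log\beta_n$ to first order, rather than $\beta_n$.

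**Exact minimax procedures.** Huber (1968) solved the same minimax problem exactly for contamination neighborhoods, using a randomized $M$-estimator. There one pair of laws is least favorable for every test threshold (Huber and Strassen, 1973). For convex classes in general, Hellinger-optimal tests are known to be nearly optimal (Juditsky and Nemirovski, 2020).

### 1.2 Contributions

1. **Sharp asymptotics for every class.** Theorem 1 gives the order and the constant under the hypotheses of van Parys and Zwart. It also holds for non-randomized estimators.
2. **Exact value under a variance bound.** Theorem 2 shows that Le Cam's two-point bound holds with equality for all even $n$ and all sufficiently small error levels.
3. **Exact fixed-confidence margin.** Corollary 1 gives the optimal margin, and determines the optimal sample size to within one observation.

**Relation to prior work.** The dual envelopes and the two-atom pair for the variance class are due to van Parys and Zwart. The change of measure is that of Bahadur and Rao (1960). Uniform dithering is a classical way to remove lattice effects (Stevens, 1950; Schuchman, 1964). What we add is the choice of the dither and the control of the error uniformly over the class.

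## 2 Dithered M-Estimators

### 2.1 A Change of Measure

Write $r=r(\Delta)$. We use three facts from van Parys and Zwart (2026, Proposition 1, Theorem 2 and Step 2 of its proof).

- The classes $\mathcal C_\mu$ are weakly compact.
- The supremum in (1) is attained by a pair of mirror images. In particular $r>0$.
- For some $\lambda_1,\lambda_2\ge0$, the function $G(x)=e^{-r}[1+\lambda_1(x+\Delta)+\lambda_2(\phi(x+\Delta)-B)]$ is positive and satisfies $G(x)G(-x)\ge1$.

If $\lambda_2=0$, positivity would force $G\equiv e^{-r}<1$. Hence $G(x)\to\infty$ as $|x|\to\infty$.

Let $\psi$ be odd, with $\psi(x)=\max_{0\le y\le x}(-\log G(-y))_+$ for $x\ge0$. It is continuous, non-decreasing and bounded, say by $H$. Since $G$ is non-decreasing on $[0,\infty)$, we have $e^\psi\le G$. Therefore
$$E_Pe^{\mp\psi(X-\theta)}\le e^{-r}\qquad\text{for }P\in\mathcal C_{\theta\pm\Delta}.\tag{2}$$

Put $S_n(\theta)=\sum_i\psi(X_i-\theta)$. Given a random non-decreasing threshold $\xi(\theta)$, the *dithered M-estimator* is $\hat\mu=\inf\{\theta:S_n(\theta)\le\xi(\theta)\}$. With $M=E_Pe^{\psi(X-\theta)}$ and the tilted law $Q=e^{\psi(\cdot-\theta)}P/M$,
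$$P[\hat\mu>\theta]\le M^nE_Q\big[e^{-S_n(\theta)}\mathbf 1\{S_n(\theta)>\xi(\theta)\}\big].\tag{3}$$
The lower tail is symmetric.

### 2.2 Lattice Structure

Throughout, $U$ is uniform on $[-1,1]$ and independent of the data. Put
$$\tau_W(y)=\Pr[WU<y],\qquad w_W(y)=e^{-y}\tau_W(y).$$
The *half-span* of a non-degenerate law is the largest $\ell$ for which it lives on a coset of $2\ell\mathbb Z$. It is $0$ if there is no such coset. Define $\|w\|_\ell=\sup_y2\ell\sum_jw(y+2j\ell)$ and $\|w\|_0=\int w$.

**Lemma 1.** *If $W=\tanh\ell>0$, then $\|w_W\|_\ell=\ell\coth\ell$. Also $\|w_W\|_0=\sinh(W)/W$.*

*Proof.* For $|y|\le\ell$, the sum over $j$ equals $\frac12\coth\ell\cdot e^{-y}(1+\bar y)$, where $\bar y$ is $y$ clipped to $[-W,W]$. For $y\ge-W$ we have $e^{-y}(1+\bar y)\le e^{-y}(1+y)\le1$, with equality at $0$. For $y<-W$ it is at most $e^\ell(1-W)=1/\cosh\ell$. The second claim is a direct integration. ∎

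**Lemma 2.** *Let $\nu_n\to\nu$ weakly with bounded fourth moments, where $\nu$ has variance $v>0$ and half-span $\ell$. Let $S_n$ have law $\nu_n^{*n}$. If $w$ is continuous and $0\le w(y)\le Ce^{-|y|}$, then*
$$\limsup_n\sqrt{2\pi nv}\,\sup_xEw(x+S_n)\le\|w\|_\ell .$$

*Proof.* Take any $x_n$, and let $m_n$ be $\sqrt{2\pi nv}$ times the law of $x_n+S_n$. The Berry–Esseen theorem gives $m_n(J)\le(1+o(1))|J|+C$ for all intervals $J$. Let $m$ be a vague subsequential limit.

Let $\tilde\nu_n$ be the symmetrization of $\nu_n$. For $f\in C_c^\infty$, Fourier inversion gives
$$\Big|\int f\,d(m_n-m_n*\tilde\nu_n)\Big|\le C\sqrt n\,\|\hat f\|_1\max_{0\le s\le1}s^n(1-s^2)\to0 .$$
Thus $m=m*\tilde\nu$. By Choquet and Deny (1960), a bounded continuous solution of $g=g*\tilde\nu$ is invariant under translation by the support of $\tilde\nu$. Apply this to $g=m*f$. It follows that $m$ is $2\ell$-periodic, or translation invariant if $\ell=0$. Its average density is at most one, so $\int w\,dm\le\|w\|_\ell$. ∎

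## 3 Matching Lower Bound

### 3.1 A Two-Point Bound

**Proposition 1.** *If $P_\pm\in\mathcal C_{\mu_\pm}$ have compact support and $\mu_+-\mu_-\ge2\Delta$, then $\beta_n(\Delta)\ge\frac12\int\min(dP_-^n,dP_+^n)$.*

*Proof.* If $\mu_+-\mu_->2\Delta$, compare $\hat\mu$ with the midpoint of the means. This gives a test whose two errors are at most those of $\hat\mu$.

In general, first mix $P_\pm$ with $\delta_{\mu_\pm}$, with weight $\varepsilon$. This makes the moment constraints strict. Then dilate both laws by a common factor slightly above one, which preserves the constraints. The Bayes error changes by at most $n\varepsilon$. Let $\varepsilon\downarrow0$. ∎

Call such a pair *critical* if $P_\pm=e^{-r\pm L}Q$ for a probability measure $Q$ and a bounded function $L$ with $E_QL=0$. Let $v$ and $\ell$ be the variance and half-span of $L$ under $Q$. With the convention $0\coth0=1$, define
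$$\Gamma(\Delta)=\sup_{\text{critical pairs}}\frac{\ell\coth\ell}{\sqrt{2\pi v}} .$$

Critical pairs exist. For the mirror pair attaining (1), the bound (2) gives
$$e^{-r}=\int\sqrt{dP_-dP_+}\le\tfrac12\big(E_{P_-}e^\psi+E_{P_+}e^{-\psi}\big)\le e^{-r}.$$
Equality forces $e^\psi P_-=e^{-\psi}P_+$. This measure is symmetric and lives on the compact set $\{e^\psi=G\}$.

For any critical pair, (2) and monotonicity give $E_Q\cosh(\psi(X-\theta)-L)\le1$ at $\theta=\mu_-+\Delta$. Hence $|L|\le H$ almost surely. Since $E_Qe^L=e^r>1$, the variance $v$ is bounded away from zero. So $0<\Gamma(\Delta)<\infty$.

### 3.2 Zero Gap in the Constant

**Theorem 1.** *For every symmetric moment class and every $\Delta>0$,*
$$\frac{\Gamma(\Delta)}{\cosh H}\le\liminf_n\sqrt n\,e^{nr}\beta_n(\Delta)\le\limsup_n\sqrt n\,e^{nr}\beta_n(\Delta)=\Gamma(\Delta).$$
*The sequence converges along even $n$ to $\Gamma(\Delta)$ if mirror pairs approach the supremum. It converges along all $n$ if pairs with $\ell=0$ or $L\in2\ell\mathbb Z$ do. The same statements hold for non-randomized estimators.*

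*Proof.* **Step 1: lower bound.** The Bayes error of a critical pair is $\frac12e^{-nr}E_Q\exp(-|\sum_iL(X_i)|)$. Suppose $L\in b_0+2\ell\mathbb Z$, and put $x_n=\operatorname{dist}(nb_0,2\ell\mathbb Z)$. By the local limit theorem (Gnedenko and Kolmogorov, 1954), the Bayes error is
$$(1+o(1))\,\frac{e^{-nr}}{\sqrt{2\pi nv}}\cdot\frac{\ell\cosh(\ell-x_n)}{\sinh\ell}.$$
When $\ell=0$, the last factor is replaced by $1$ (Stone, 1965). We have $\ell\le H$ and $\liminf x_n=0$. For a mirror pair, $x_n=0$ when $n$ is even. Proposition 1 now gives all the lower bounds.

**Step 2: the hard laws.** Write $Q^\theta$ for the law of $X-\theta$ under $Q$, and $d_L$ for the Lévy distance. Define
$$\mathcal A_\pm=\{Q:\ E_Q\psi(X)=0,\ e^{-r\pm\psi}Q\in\mathcal C_{\pm\Delta}\},\qquad\Theta_\pm(Q)=\{\theta:Q^\theta\in\mathcal A_\pm\}.$$
These sets are compact. Each member of $\mathcal A_\pm$ has compact support and makes $\psi(X)$ non-degenerate.

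Fix $\varepsilon>0$. To each $Q\in\mathcal A_-\cup\mathcal A_+$ we attach a bounded threshold $\xi_Q$, distinguishing two cases.

(i) Suppose $\theta_-\le\theta_+$ for some $\theta_\pm\in\Theta_\pm(Q)$. The variables $\psi(X-\theta)$, for $\theta\in\Theta_-\cup\Theta_+$, are ordered and centered. Hence they all equal one variable $L$ almost surely, and the pair $e^{-r\pm L}Q$ is critical. Take $\xi_Q=WU$, with $W=\tanh\ell$, or with $W$ small if $\ell=0$.

(ii) Otherwise some $\theta_0$ lies strictly above $\Theta_+(Q)$ and strictly below $\Theta_-(Q)$. Take $\xi_Q(\theta)=U+K\operatorname{sign}(\theta-\theta_0)$, with $K$ large.

Put $w^\theta(y)=e^{-y}\Pr[\xi_Q(\theta)<y]$. We claim that for some $\delta_Q>0$,
$$\sqrt n\,\sup_xE_{Q'}w^\theta(x+S_n(\theta))\le\Gamma(\Delta)+\varepsilon\tag{4}$$
whenever $n\ge1/\delta_Q$, $d_L(Q',Q)<3\delta_Q$ and $d_L((Q')^\theta,\mathcal A_-)<\delta_Q$.

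If not, take a sequence of violations with $\delta_Q\to0$. Along a subsequence, $\theta$ converges to a point of $\Theta_-(Q)$. In case (i), Lemmas 1 and 2 give a contradiction. In case (ii) we eventually have $w^\theta(y)=e^{-K}w_1(y-K)$, and Lemma 2 gives a contradiction. The mirror claim for the lower tail is proved in the same way.

**Step 3: the estimator.** Cover $\mathcal A_-\cup\mathcal A_+$ by finitely many balls with centers $Q_j$ and radii $\delta_{Q_j}$. Let $\bar Q$ be the empirical law of the first $2\lfloor n^{1/4}\rfloor$ observations, which we call the pilot.

In a fixed enumeration of the pairs $(j,t)$ with $t$ rational, find the first one with $d_L(\bar Q^t,Q_j)<2\delta_{Q_j}$. Use the threshold $\xi_{Q_j}(\theta-t)$. If there is no such pair, use the threshold $U$.

**Step 4: upper bound.** Take any sequence $P_n\in\mathcal C_{\theta_n-\Delta}$, with tilts $Q_n$ as in (3). By compactness we may assume that $Q_n^{\theta_n}$ converges. If $\lim M<e^{-r}$, or if $\psi$ has nonzero mean under the limit, then (3) is exponentially smaller than $e^{-nr}$. The second case uses Hoeffding's inequality. So assume the limit lies in $\mathcal A_-$.

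Under $Q_n$, $d_L(\bar Q,Q_n)\to0$ in probability. With probability tending to one, a pair $(j,t)$ is therefore found, and $d_L(Q_n^t,Q_j)<3\delta_{Q_j}$. Condition on the pilot and apply (4) to the remaining observations. On the exceptional event, the conditional expectation in (3) is still $O(n^{-1/2})$ by the Berry–Esseen theorem.

Thus (3) is at most $(\Gamma(\Delta)+\varepsilon+o(1))n^{-1/2}e^{-nr}$. The lower tail is symmetric, and $\varepsilon$ is arbitrary.

**Step 5: removing the randomization.** Split the pilot into consecutive pairs. Given the unordered pairs, the orders within untied pairs are independent fair bits (von Neumann, 1951). They affect neither $\bar Q$ nor $S_n$.

With $Q_n$-probability tending to one there are at least $k$ such bits. Use them to replace $U$ by a uniform variable on a grid of $2^k$ points. The conditional probability of $\{S_n>\xi\}$ changes by at most $2^{-k}$, and only when $S_n$ lies in a bounded interval. The constant changes by $O(2^{-k})$. Let $k\to\infty$. ∎

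## 4 Bounded Variance Class

Now let $\phi(x)=x^2$ and $B=\sigma^2$. Put $T_n(\Delta)=\Pr[t_n>\sqrt n\,\Delta/\sigma]$.

### 4.1 The Fixed-Margin Regime

**Theorem 2.** *There is an absolute constant $\beta_0>0$ such that $\beta_n(\Delta)=T_n(\Delta)$ whenever $n$ is even and $T_n(\Delta)\le\beta_0$.*

Scale so that $\sigma^2+\Delta^2=1$, and put $\Delta=\tanh h$ and $z=h\sqrt n$. Then
$$\mathcal C_{-\Delta}=\{P:\ E_PX=-\tanh h,\ E_PX^2\le1\}.$$
Let $P_*$ be its member supported on $\{-1,1\}$, and let $p_*=P_*(1)=(1-\tanh h)/2$.

**Lower bound.** For even $n$, the Bayes error between $P_*^n$ and its mirror image is
$$\Pr[\mathrm{Bin}(n,p_*)>n/2]+\tfrac12\Pr[\mathrm{Bin}(n,p_*)=n/2]=\Pr[\mathrm{Beta}(n/2,n/2)\le p_*].$$
If $\mathsf b$ is this beta variable, then $\sqrt n(1-2\mathsf b)/(2\sqrt{\mathsf b(1-\mathsf b)})$ has the law of $t_n$. So the Bayes error is $T_n=T_n(\Delta)$, and Proposition 1 gives $\beta_n\ge T_n$.

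**The estimator.** Suppose the theorem fails. Then $\beta_n>T_n$ along a sequence $(n,h)$ with $n$ even and $T_n\to0$. Necessarily $z\to\infty$, and we may assume that $h$ converges in $[0,\infty]$. All limits below are along this sequence or its subsequences. For bounded $h$, constants may depend on $\sup h$.

The estimator is the root of
$$\sum_{i=1}^n\operatorname{arsinh}\big((X_i-\theta)\sinh\eta\big)=WU.\tag{5}$$
If $h\to\infty$, take $\eta=h$ and $W=\tanh h$. If $h$ is bounded, take $W=\omega D$, where $D$ is built as follows.

- For $j\le n_1=\lfloor n/4\rfloor$, put $D_j=\min(\eta|X_{2j}-X_{2j-1}|/2,\ 1+2\eta)$.
- If $\sum_jD_j^2<n_1\eta^2/8$, put $D=\eta$. We call this the *fallback*.
- Otherwise give $D_j$ weight proportional to $D_j^2$. Let $D$ be the quantile of this distribution at an independent level, uniform on $[1/3,2/3]$.

The constants $\eta=h(1+O(z^{-2}))$ and $\omega\sim\tanh(\eta)/\eta$ depend only on $(n,h)$. They are fixed in Appendix A.

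Put $Y=\operatorname{arsinh}(X\sinh\eta)$ and $S=\sum_iY_i$. The width $W$ is invariant under translation and reflection of the sample. Hence $\beta_n>T_n$ yields a law $P\in\mathcal C_{-\Delta}$ with
$$\mathcal E:=P[S>WU]>T_n.$$

**The cost of leaving $P_*$.** Put $M=E_Pe^Y$ and $Q=e^YP/M$. A star marks the corresponding objects for $P_*$. Thus $M_*=\cosh(\eta-h)/\cosh h$, and under $Q_*$ the variable $Y/\eta$ is a sign with mean $m_*=\tanh(\eta-h)$. Define
$$\epsilon=1-M/M_*,\qquad\kappa=n\epsilon,\qquad R=\cosh Y-\cosh\eta .$$
The two constraints on $P$ give
$$E_PR=-\epsilon M_*,\qquad E_PR^2\le2\epsilon M_*\cosh\eta ,\tag{6}$$
so $\epsilon\ge0$. Write $\mathcal E=M^nI$ and $T_n=M_*^nI_*$, where $I=E_Qw_W(S)$. Then
$$I>e^{\kappa}I_* .\tag{7}$$

**Notation for bounded $h$.** Appendix A.1 shows that $I_*\sim h\coth h/(\sqrt{2\pi}\,z)$. Since $I$ is bounded, (7) forces $\kappa\le2\log z$. Put
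$$\gamma=\epsilon/h^4,\qquad b^2=h^2(1+\gamma),\qquad\text{so that }\kappa=z^2h^2\gamma\ \text{ and }\ b^2=h^2+\kappa/z^2 .$$

When $\gamma\to0$, fix a small constant $\delta_0$. Call $\{|Y\mp\eta|\le\delta_0\eta\}$ the two *clusters*, and call all other values *outliers*. Let $y_\pm$ be the cluster means under $Q$, and put $\ell=(y_+-y_-)/2$. Let $d$ be the sum of the two within-cluster variances of $Y/\ell$.

Fix a smooth even $\vartheta\ge0$ that equals $1$ on $[-\pi/3,\pi/3]$, vanishes outside $[-2\pi/3,2\pi/3]$, and satisfies $\vartheta(t)+\vartheta(\pi-t)=1$ on $[0,\pi]$. With $\zeta=1+it$ and $\hat Q(t)=E_Qe^{itY}$, define
$$k(t,\ell)=\ell\coth(\ell\zeta)\,\vartheta(\ell t),\qquad\Psi_J(\ell)=\frac1{2\pi}\int_J\hat Q(t)^nk(t,\ell)\,dt .$$
Finally, let $J_0=[-c_0/b,c_0/b]$ for a small constant $c_0$.

The quantity $\Psi$ is a smooth proxy for $I$ that is exact at $P_*$. Lemma 3 bounds the proxy. Lemmas 4 and 5 compare it with $I$, away from a lattice and near one. Lemma 6 treats large margins.

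**Lemma 3.** *For bounded $h$, the constant $\eta$ can be chosen independently of $P$ so that the following hold when $\kappa\to0$.*

*(a) If $h\to0$, then $\Psi_{J_0}(\eta)\le I_*+o((\kappa+b^2)/z)$.*

*(b) If $\gamma\to0$, then $\Psi_{\mathbb R}(\ell)\le I_*+o(\kappa/z)$.*

**Lemma 4.** *If $h\to0$, then $I\le\Psi_{J_0}(\eta)+Cb^2/z$. If also $\kappa\to0$, $\gamma\to0$ and $nd\to\infty$, then $I\le\Psi_{J_0}(\eta)-ch^2/z$.*

**Lemma 5.** *If $h$ and $nd$ are bounded and $\kappa,\gamma\to0$, then $I\le\Psi_{\mathbb R}(\ell)+o(\kappa/z)$.*

**Lemma 6.** *If $h\to\infty$, then $\mathcal E>T_n$ cannot hold along the sequence.*

The proofs are in Appendix A.

*Proof of Theorem 2.* By Lemma 6 we may assume $h$ is bounded. Pass to a subsequence on which $\kappa$, $\gamma$, $z^2\gamma$ and, where defined, $nd$ converge in $[0,\infty]$. We contradict (7) in each of three cases.

*Case 1: $\lim\kappa>0$.* It suffices to show $I\le(1+o(1))I_*$.

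If $h\to0$, then $b\to0$. Lemma 4 applies, and dominated convergence with (10) below gives $\frac1{2\pi}\int_{J_0}|\hat Q|^n|k|\sim I_*$.

If $h\to h_\infty>0$, then $\gamma\to0$. By Appendix A.1, $Y$ converges in law to $\pm h_\infty$ with equal weights, and $W\to\tanh h_\infty$ in probability. Conditioning on $W$ and using (11) below, we may replace $W$ by its limit at a cost $o(1/z)$. Lemmas 1 and 2 then give the bound.

*Case 2: $\kappa\to0$, $\gamma\to0$ and $nd$ is bounded.* Lemmas 5 and 3(b) give $I\le(1+o(\kappa))I_*$.

*Case 3: the remaining sequences.* Here $\kappa\to0$, and either $\lim\gamma>0$ or $nd\to\infty$. Since $d\le C\gamma$ and $n\gamma=\kappa/h^4$, we have $h\to0$.

If $z^2\gamma\to\infty$, then $b^2=o(\kappa)$, and we use the first bound of Lemma 4. Otherwise $\gamma\to0$ and $nd\to\infty$, and we use the second. Either way, Lemma 3(a) gives $I\le(1+o(\kappa))I_*$. ∎

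### 4.2 The Fixed-Confidence Regime

Let $\Delta_n(\beta)=\inf\{\Delta:\beta_n(\Delta)\le\beta\}$, and let $t_{n,1-\beta}$ be the $(1-\beta)$-quantile of $t_n$.

**Corollary 1.** *Let $0<\beta\le\beta_0$. For every even $n$,*
$$\Delta_n(\beta)=\sigma\,t_{n,1-\beta}/\sqrt n .$$
*Given $\Delta$, let $n^*$ be the least even $n\ge2$ with $T_n(\Delta)\le\beta$. The least sample size with $\beta_n(\Delta)\le\beta$ is $n^*$ or $n^*-1$.*

*Proof.* Combine Theorem 2 with the bound $\beta_n\ge T_n$, which holds for all even $n$, and with the monotonicity of $\beta_n$ in $n$. ∎

## 5 Discussion

**The restriction on the level.** Some restriction is necessary. In the scaling of Section 4, apply Proposition 1 to the pair $(1-\Delta^2)\delta_0+\Delta^2\delta_{\pm1/\Delta}$. This gives $\beta_n(\Delta)\ge\frac12(1+\Delta^2/\sigma^2)^{-n}$. At $\Delta=1.2\,\sigma/\sqrt n$ this bound tends to $\frac12e^{-1.44}>0.118$, whereas $T_n\to1-\Phi(1.2)<0.116$. Our proof gives no numerical value for $\beta_0$.

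**What remains open.** For odd $n$ we do not determine $\beta_n$ exactly. We obtain $T_{n+1}\le\beta_n\le T_{n-1}$ when $T_{n-1}\le\beta_0$. Likewise, Theorem 1 does not identify the lower limit when the likelihood ratio lives on a shifted lattice. The exact identity uses a randomized estimator and is proved only for the variance class.

## 6 Conclusions

On every symmetric moment class, a two-point test determines the polynomial order and the sharp constant of the minimax error probability. Under a variance bound it determines the probability itself, for even sample sizes and small error levels, and the answer is a Student tail.

## References

- Bahadur, R. R., and Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* 31.
- Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48.
- Choquet, G., and Deny, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *C. R. Acad. Sci. Paris* 250.
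- Gnedenko, B. V., and Kolmogorov, A. N. (1954). *Limit Distributions for Sums of Independent Random Variables.* Addison-Wesley.
- Gupta, S., Hopkins, S. B., and Price, E. (2024). Beyond Catoni: sharper rates for heavy-tailed and robust mean estimation. arXiv:2311.13010.
- Huber, P. J. (1968). Robust confidence limits. *Z. Wahrsch. Verw. Gebiete* 10.
- Huber, P. J., and Strassen, V. (1973). Minimax tests and the Neyman–Pearson lemma for capacities. *Ann. Statist.* 1.
- Juditsky, A., and Nemirovski, A. (2020). *Statistical Inference via Convex Optimization.* Princeton University Press.
- Lee, J. C. H., and Valiant, P. (2021). Optimal sub-Gaussian mean estimation in $\mathbb R$. arXiv:2011.08384.
- Rubtsov, B. (2026). Unknown-scale sharp mean estimation under finite covariance. arXiv:2612.09049.
- Schuchman, L. (1964). Dither signals and their effect on quantization noise. *IEEE Trans. Commun. Technol.* 12.
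- Stevens, W. L. (1950). Fiducial limits of the parameter of a discontinuous distribution. *Biometrika* 37.
- Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. *Ann. Math. Statist.* 36.
- van Parys, B. P. G., and Zwart, B. (2026). Optimal estimators for heavy-tailed mean estimation via convex analysis. arXiv:2606.27899.
- von Neumann, J. (1951). Various techniques used in connection with random digits. *NBS Appl. Math. Ser.* 12.
- Whitney, H. (1943). Differentiable even functions. *Duke Math. J.* 10.

## Appendix A: Deferred Proofs

In A.1–A.4, $h$ is bounded and $\eta-h=O(1/(nh))$. Unmarked expectations and probabilities are under $Q$.

### A.1 Preliminary Estimates

**The interpolant.** Put
$$g(x)=\frac1{2\pi}\int e^{itx}\coth(\ell+it)\vartheta(t)\,dt .$$
Expand $\coth(\ell+it)=1+2\sum_{j\ge1}e^{-2j(\ell+it)}$, and recall that the $\pi$-translates of $\vartheta$ sum to one. It follows that $g$ is uniformly bounded, and that $g(2j)$ equals $e^{-2j\ell}$, $\frac12$ or $0$ for $j>0$, $j=0$ or $j<0$ respectively.

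We have $\Psi_{\mathbb R}(\ell)=Eg(S/\ell)$. Because $n$ is even, $I_*=\frac1{2\pi}\int\hat Q_*^nk(t,\eta)\,dt$. Substituting $t=s/z$ gives $I_*\sim h\coth h/(\sqrt{2\pi}\,z)$.

**Expansion around $P_*$.** Put $u=E_P[R\sinh Y]$. By (6), $|u|\le Ch\sqrt\epsilon$. Since $e^Y(Y^2-\eta^2)^2\le CR^2$, and $M\ge c$ by Jensen's inequality, also $E(Y^2-\eta^2)^2\le C\epsilon$.

A smooth function $f$ can be written as $f(y)=f_0(\cosh y)+f_1(\cosh y)\sinh y$. Locally, the $C^2$ norms of $f_0$ and $f_1$ are controlled by the $C^5$ norm of $f$ (Whitney, 1943). Expand $f_0$ and $f_1$ to first order at $\cosh\eta$. If $|f(y)|\le Ce^{2|y|}$, the remainder is $O(R^2)$ on the whole line. Then (6) gives
$$E_Pf(Y)=E_{P_*}f(Y)+f_1'(\cosh\eta)\,u+O(\epsilon).$$
Taking $f(y)=y^je^y$ and $f(y)=e^y(e^{ity}-1)$, we obtain
$$EY^j=E_{Q_*}Y^j+\alpha_ju+O(\epsilon)\qquad(j=1,2,3),\tag{8}$$
$$\hat Q(t)-\hat Q_*(t)=a(t)u+O\big(\epsilon(|t|+|t|^5)\big),\qquad a(t)=i\alpha_1t+O(t^2+|t|^5).\tag{9}$$
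The coefficients $\alpha_j=O(1)$ and $a(t)$ do not depend on $P$ and are continuous in $\eta$. Explicitly,
$$\alpha_1=\frac{\sinh\eta\cosh\eta-\eta}{M_*\sinh^3\eta}\ge c .$$

**Concentration.** Since $\kappa\le2\log z$, both $\epsilon$ and $u$ are $o(h^2)$. Hence $\operatorname{Var}Y\sim h^2$ and $EY^4\le Ch^2b^2$. This gives
$$|\hat Q(t)|\le e^{-ch^2t^2}\ \text{ on }J_0,\qquad\int_J|\hat Q|^{n/6}\le C/z\ \text{ for every interval of length }1/b.\tag{10}$$
The first bound is Taylor's formula. For the second, note that an even power of $|\hat Q|$ is a nonnegative characteristic function. Its integral against a triangle function is largest when the triangle is centered at zero, where the first bound applies.

If $S'$ is a sum of at least $n/2$ copies of $Y$, the Berry–Esseen theorem gives
$$\sup_x\Pr[|S'-x|\le s]\le C(s+b)/z.\tag{11}$$

**Clusters.** Suppose $\gamma\to0$. Let $p$ be the probability of the upper cluster, given that $Y$ is not an outlier. From $E(Y^2-\eta^2)^2\le Ch^4\gamma$ and (8),
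$$E[1+(Y/\eta)^4;\text{ outlier}]+d\le C\gamma,\qquad|y_\pm/\eta\mp1|+|2p-1-m_*|\le C\sqrt\gamma.\tag{12}$$
A first-order expansion at $\pm\eta$ gives
$$E\big[(Y^2-\eta^2)(1-m_*Y/\eta)\big]=2\eta(1-m_*^2)(\ell-\eta)+O(h^2\gamma).$$
Comparing with (8), we get
$$\ell-\eta=\ell_1u+O(h\gamma),\tag{13}$$
where $\ell_1=O(1/h)$ does not depend on $P$ and is continuous in $\eta$.

**The width.** Put $F(x)=x\coth x$ and $\varphi_*(t)=(\cos t+im_*\sin t)^n$. Define $\omega$ by
$$\int\varphi_*(t)\big[\omega^{-1}-F(\eta+it)\big]\vartheta(t)\,dt=0.\tag{14}$$
We have $\int\varphi_*\vartheta\sim\sqrt{2\pi/n}$, and $|F'(x)|\le C|x|$ on the relevant region. Hence $\omega^{-1}=F(\eta)+O(h^2/z)$. In particular $c\le\omega<1$ and $\omega=1-O(h^2)$.

Outside the fallback, the index $j$ is selected with probability at most $24D_j^2/(n_1\eta^2)$. So for $f\ge0$,
$$E[f(D);\text{ no fallback}]\le24\eta^{-2}E[D_1^2f(D_1)].\tag{15}$$

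Always $D_1\le C(|Y_1|+|Y_2|)$. If $h\to0$, then $D_1\ge(1-o(1))\min(|Y_1-Y_2|/2,1)$. Otherwise $\gamma\to0$ and (12) applies. In both cases $ED_1^2\ge\eta^2/4$ and $ED_1^4\le Ch^2b^2$. By Chebyshev's inequality, the fallback has probability $O(b^2/z^2)$.

By (15), $EW^2\le Cb^2$. If $\gamma\to0$, then (12) and (15) give $E|D^2-\eta^2|=o(h^2)$.

### A.2 Proof of Lemma 3

Direct differentiation gives
$$|k|+|\partial_tk|\le C,\qquad|\partial_\ell k|\le Ch(1+|t|),\qquad|\partial_\ell^2k|\le C(1+t^2).$$

**Choice of $\eta$.** Evaluating $k$ at $\ell=\eta$, define
$$\Lambda=\frac n{2\pi}\int\hat Q_*^{n-1}a\,k\,dt,\qquad\Lambda'=\frac{\ell_1}{2\pi}\int\hat Q_*^n\,\partial_\ell k\,dt=O(1/z).$$
Take $\eta=h+A/(nh)$ with $A$ fixed. Then $z\operatorname{Im}\hat Q_*(s/z)^{n-1}\to As\,e^{-s^2/2}$, with Gaussian domination. By (9),
$$\Lambda+\Lambda'=\frac n{z^3}\Big(-\frac{\alpha_1h\coth h}{\sqrt{2\pi}}A+O(1)\Big),$$
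where the $O(1)$ term is asymptotically bounded independently of $A$. So $\Lambda+\Lambda'$ changes sign as $A$ ranges over a fixed large interval. Choose $\eta$ with $\Lambda+\Lambda'=0$.

**Expansion.** Let $J=J_0$ in (a) and $J=\mathbb R$ in (b). On the part of $J$ where the kernels do not vanish, $|\hat Q|$ and $|\hat Q_*|$ are at most $e^{-ch^2t^2}$. In (b) this follows from (10) and the convergence of $Y/\eta$ to a symmetric sign.

Expand $\hat Q^n$ to second order in $\hat Q-\hat Q_*$ and integrate against $k(t,\eta)$. Use (9) and $n|u|/z\le C\sqrt\kappa$.

- The linear term is $u\Lambda_J+O(\kappa/z^2)$, where $\Lambda_J$ is $\Lambda$ with the integral restricted to $J$.
- The quadratic term is $-\binom n2\frac{\alpha_1^2u^2}{2\pi}\int_Jt^2\hat Q_*^{n-2}k\,dt+o(\kappa/z)$. The integral is eventually positive.
- The remainder is $O(\kappa^{3/2}/z)$.

In (a), restricting $I_*$ and $u\Lambda$ to $J_0$ changes them by $O(e^{-cz^2/b^2}/z)$. Also $|u\Lambda|=|u\Lambda'|\le Chb^2/z$. This proves (a).

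In (b), (13) shows that replacing $k(t,\eta)$ by $k(t,\ell)$ adds $u\Lambda'$, with an error of at most
$$\frac Cz\big(h^2\gamma+(\ell-\eta)^2+h|\ell-\eta|\sqrt\kappa\big).$$
This is $o(\kappa/z)$, because $|\ell-\eta|\le C(\sqrt\epsilon+h\gamma)$ and $h^2\gamma=\kappa/z^2$. The two terms linear in $u$ cancel, which proves (b). ∎

### A.3 Proof of Lemma 4

Fourier inversion gives
$$I=\frac1{2\pi}\int E\Big[e^{itS}\,\frac{\sinh\zeta W}{\zeta^2W}\Big]dt .$$
At least $n/2$ observations are independent of $W$. They contribute a factor of modulus at most $|\hat Q(t)|^{n/2}$.

**Low frequencies.** On $J_0$ we have
$$\frac{\sinh\zeta W}{\zeta^2W}=\frac1\zeta+\zeta W^2\mathcal J(\zeta W),\qquad k(t,\eta)=\frac1\zeta+\zeta\eta^2\big(\tfrac13+O(|\eta\zeta|^2)\big).$$
Here $\mathcal J(x)=(\sinh x-x)/x^3$ is bounded on vertical strips, and $\mathcal J(0)=\frac16$. By (10) and $EW^2\le Cb^2$, the interval $J_0$ contributes $\Psi_{J_0}(\eta)+O(b^2/z)$.

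If $\kappa,\gamma\to0$, then $E|W^2-h^2|=o(h^2)$ and $\hat Q(s/z)^n\to e^{-s^2/2}$. By dominated convergence, the contribution of $J_0$ is then
$$\Psi_{J_0}(\eta)-(1+o(1))\frac{h^2}{6\sqrt{2\pi}\,z}.\tag{16}$$

**High frequencies.** The fallback contributes $O(b^2/z^2)$ both to $I$ and to the integral over $J_0$, so we may discard it.

Put $D'=|Y_1-Y_2|/2$ and $V=h+|Y_1|+|Y_2|$. Then $D_1\le CV$ and $|\omega D_1-D'|\le CV^3$. Also
$$E\sin^2(tD')=\tfrac12(1-|\hat Q(t)|^2),\qquad EV^{5/2}\le(EV^2)^{3/4}(EV^4)^{1/4}\le Ch^2\sqrt b .$$
Now use (15), the bound $|\sinh\zeta W|\le\sinh W+|\sin tW|$, and $|\sin x-\sin x'|\le2\sqrt{|x-x'|}$. The integrand is at most
$$Ct^{-2}|\hat Q(t)|^{n/2}\Big(1+h^{-1}\sqrt{1-|\hat Q(t)|^2}+\sqrt{b|t|}\Big).$$
Since $|\hat Q|^{n/6}\sqrt{1-|\hat Q|^2}\le C/\sqrt n$, for $t\notin J_0$ this is at most $Cb^{1/2}|t|^{-3/2}|\hat Q(t)|^{n/3}$.

By (10), for every $T\ge c_0$ the region $|t|\ge T/b$ contributes at most $Cb^2/(z\sqrt T)$. This proves the first claim.

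For the second claim, take $T=1/\delta_0$. On $c_0/b\le|t|\le T/b$, two points of the same cluster satisfy $|t(Y_1-Y_2)|\le\pi$. Hence $1-|\hat Q(t)|^2\ge cd$ there. The spare factor $|\hat Q|^{n/6}\le e^{-cnd}$ makes this region contribute $o(h^2/z)$. The region beyond contributes at most $C\sqrt{\delta_0}\,h^2/z$, with $C$ independent of $\delta_0$. For small $\delta_0$, the gain in (16) dominates. ∎

### A.4 Proof of Lemma 5

**Step 1: the selected width is accurate.** Put $\varrho_D=\min(|D/\ell-1|,1)$. We claim that
$$E\varrho_D^2\le C(d+h^2\gamma).\tag{17}$$

Call a pair *good* if it has one point in each cluster. On the clusters, $\eta X=\eta\sinh Y/\sinh\eta$ has derivative $1+O(h^2)$ in $Y$, and it equals $Y$ at $\pm\eta$. Hence $E[(D_1/\ell-1)^2;\text{ good}]\le C(d+h^4\gamma)$.

For small $\delta_0$, pairs within a single cluster carry total weight at most $n_1\eta^2/96$. By (12) and Chebyshev's inequality, the same holds for pairs containing an outlier, except with probability $O(\gamma/n)$.

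Suppose both bounds hold and there is no fallback. At least a third of the total weight lies on each side of $D$, counting $D$ itself. So good pairs of total weight at least $n_1\eta^2/48$ satisfy $|D_j/\ell-1|\ge\varrho_D$. There are at least $cn_1$ such pairs, and therefore
$$\varrho_D^2\le Cn_1^{-1}\sum_{\text{good}}(D_j/\ell-1)^2 .$$
The fallback contributes $O(\gamma b^2/z^2)$ to $E\varrho_D^2$. This proves (17).

**Step 2: a deterministic majorant.** Put $\chi(x)=\sin^2(\pi x/2)\mathbf 1\{|x|\le2\}$, and fix a small $\delta>0$. Smooth the two corners of $\tau_\omega$ on a scale $\delta'h$, with $\delta'\ll\delta$, and add $\delta h\chi$. This gives a function $\bar\tau$ with
$$\tfrac12\delta h\chi\le\bar\tau-\tau_\omega\le\tfrac32\delta h\chi,\qquad|\bar\tau''|\le C/h.$$
If $\varrho_D\le\frac12$, then
$$\tau_{W/\ell}\le\tau_\omega+C\varrho_D\sqrt\chi\le\bar\tau+C\varrho_D^2h^{-1}\mathbf 1_{[-2,2]}.$$
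If $\varrho_D>\frac12$, then $w_W(S)$ exceeds $e^{-S}\bar\tau(S/\ell)$ by at most $C\mathbf 1\{|S|\le C\}$.

Put $f(x)=e^{-\ell x}\bar\tau(x)-g(x)$. Conditioning on $W$ and using (11) and (17), we get
$$I\le\Psi_{\mathbb R}(\ell)+Ef(S/\ell)+C(d+h^2\gamma)/z.\tag{18}$$

We will need $|f''(x)|\le Ch^{-1}(1+|x|)^{-3}$. For $e^{-\ell x}\bar\tau(x)$ this is immediate. For $g$, the function $t^2\coth(\ell+it)\vartheta(t)$ is $-\ell^2\vartheta(t)/(\ell+it)$ plus a uniformly smooth function. Its third derivative therefore has $L^1$ norm $O(1/h)$, and three integrations by parts give the bound.

**Step 3: decoupling the noise.** Condition on the positions and values of the outliers, and let $n_o$ be their number. The event $n_o>n/2$ has probability $O(\gamma/n)=o(\kappa/z)$, and we discard it. Then
$$S/\ell=x_0+2K+N_K,\qquad K\sim\mathrm{Bin}(n-n_o,p).$$
Here $x_0$ is fixed, and $N_j$ is a sum of $j$ upper-cluster and $n-n_o-j$ lower-cluster deviations from the cluster means. These deviations are independent, centered and bounded by one. Their total variance is at most $nd\le C$, so their partial sums have bounded third moments.

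Let $j_0\in\{0,\dots,n-n_o\}$ minimize $|x_0+2j|$, so that $|x_0+2j|\ge|j-j_0|$. Let $N$ be a copy of $N_{j_0}$ independent of $K$. Swap the $|j-j_0|$ differing summands one at a time, as in Lindeberg's method. This gives
$$|Ef(x_0+2j+N_j)-Ef(x_0+2j+N)|\le Cdh^{-1}(1+|j-j_0|)^{-2}.$$
Since $\Pr[K=j]\le C/\sqrt n$, replacing $N_K$ by $N$ costs at most $Cd/z$.

**Step 4: the phase.** Condition also on $N$. Write $x_0+2K+N=y+Z$, where $y\in[-1,1]$ is fixed and $Z\in2\mathbb Z$. Let $\varphi$ be the characteristic function of $Z$.

Put $f_0(x)=e^{-\ell x}\tau_\omega(x)-g(x)$, which vanishes on $2\mathbb Z$. Using $\Pr[Z=0]=\pi^{-1}\int\varphi\vartheta$ and writing $x=\ell+it$, we obtain the exact formula
$$e^{\ell y}Ef_0(y+Z)=\frac1{2\pi}\int\varphi(t)\big[2\tau_\omega(y)-1-(e^{xy}-1)\coth x\big]\vartheta(t)\,dt .$$
Split the bracket as $y[\omega^{-1}-F(x)]+\Xi(t,y)$, where
$$\Xi(t,y)=2\tau_\omega(y)-1-y/\omega-(e^{xy}-1-xy)\coth x .$$

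We have $|\Xi(t,y)-\Xi(0,y)|\le C|t|y^2$ and $\Xi(0,y)\le-chy^2$. The second bound is immediate for $y\ge-\omega$. For $y<-\omega$, the whole bracket at $t=0$ is at most $-1+(1-e^{-\ell})\coth\ell\le-ch$, while $\omega^{-1}-F(\ell)=o(h)$.

Let $A$ be the conditional mean of $S/\ell$ given the outliers, and put
$$\varrho=\frac{|A-nm_*|+|N|}{\sqrt n}+\frac{n_o}n+\sqrt\gamma .$$
By (12), $A$ is a sum of $n$ independent variables of variance $O(\gamma)$. By (8), $|EA-nm_*|\le C\sqrt{n(\kappa+\gamma)}$. Hence $E\varrho^2\le C(\kappa+\gamma)$. Also $\Pr[\varrho>\varrho_0]\le C\gamma$ for each fixed $\varrho_0>0$.

Comparing the two binomial characteristic functions on the support of $\vartheta$ gives
$$|\varphi(t)-\varphi_*(t)|\le Ce^{-cnt^2}\min(1,\ \varrho+|y|/\sqrt n).$$
For small $\varrho_0$, it follows that $\int\varphi\vartheta\ge c/\sqrt n$ on the event $\{\varrho\le\varrho_0\}$. By (14), the term linear in $y$ vanishes when $\varphi=\varphi_*$ and $\ell=\eta$. In general it is therefore at most
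$$Cn^{-1/2}h^2|y|\big(z^{-1}\min(1,\ \varrho+|y|/\sqrt n)+\sqrt\gamma\big).$$

Finally, $E(f-f_0)(y+Z)\le C\delta hy^2/\sqrt n$. Taking $\delta$ small and completing the square in $y$, we find
$$\sqrt n\,Ef(y+Z)\le\begin{cases}-chy^2+Ch^3(\varrho^2/z^2+\gamma),&\varrho\le\varrho_0,\\ Ch,&\varrho>\varrho_0.\end{cases}$$

**Step 5: noise moves the phase.** With probability tending to one, the outliers satisfy $|A-nm_*|/\sqrt n+n_o/n\le\varrho_0/3$. On that event $j_0$ and $n-n_o-j_0$ both exceed $n/4$. Conditionally on such outliers, since $nd$ is bounded,
$$Ey^2\ge c\big(1-|Ee^{i\pi N}|\big)\ge c\,nd .$$
Also $\Pr[|N|>\varrho_0\sqrt n/3]\le Cd$. Therefore $E[y^2;\ \varrho\le\varrho_0]\ge c\,nd$.

Combine this with (18) and Steps 3 and 4:
$$z\big(I-\Psi_{\mathbb R}(\ell)\big)\le-cz^2d+Cd+Ch^2\gamma+C\kappa/z^2+o(\kappa).$$
Since $z\to\infty$ and $h^2\gamma=\kappa/z^2$, the right side is at most $o(\kappa)$. ∎

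### A.5 Proof of Lemma 6

Here $\eta=h\to\infty$, $M_*=1/\cosh h$ and $w=w_{\tanh h}$. The even integer $n\ge2$ is arbitrary. By (6), $E_PR^2\le2\epsilon$. By Jensen's inequality, $\epsilon\le\frac12+o(1)$.

Let $A_\pm$ be the masses that $e^YP/M_*$ gives to $\{Y>0\}$ and $\{Y\le0\}$, so that $A_++A_-=1-\epsilon$. Let $y_\pm$ be the corresponding conditional means of $Y$, and put $2\ell=y_+-y_-$. Then
$$\mathcal E/M_*^n=\sum_j\pi_jEw(s_j),\qquad\pi_j=\binom njA_+^jA_-^{n-j},$$
where $s_j$ is a sum of $j$ positive and $n-j$ non-positive conditional draws.

Put $\pi_*=\binom n{n/2}2^{-n}$ and $q_k=\binom n{n/2+k}/\binom n{n/2}$. Then $1-2k^2/n\le q_k\le e^{-k^2/n}$, and
$$I_*=\pi_*(\tfrac12+a_*),\qquad a_*=\sum_{k\ge1}q_ke^{-2hk}.$$
Write $a_\ell=1/(e^{2\ell}-1)$, and note that $w'(0)=a_h$.

**Step 1: expansions.** On the two half-lines, with the matching sign,
$$|\sinh Y|=\sinh h+R\coth h+O(e^{-2h}R^2),\qquad e^Y=e^{\pm h}\Big(1\pm\frac R{\sinh h}\Big)+O(e^{-2h}R^2),$$
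$$e^Y(Y\mp h)=\pm\frac{e^{\pm h}R}{\sinh h}+O(e^{-h}R^2),\qquad e^Y(Y\mp h)^2=O(e^{-h}R^2).$$

Put $v=\cosh h\cdot E_P[R;\,Y>0]$. Cantelli's inequality gives $P[Y>0]\le\cosh^{-2}h$, so $|v|\le\sqrt{2\epsilon}$. The mean constraint and the first expansion give $P[Y>0]=p_*-v/\sinh^2h+O(e^{-2h}\epsilon)$. The second expansion then gives
$$A_-=\tfrac12+v/\sinh^2h+o(\epsilon).$$

Suppose $A_+\to0$. If $n\to\infty$, then $\mathcal E/M_*^n\le C(1-\epsilon)^n=o(\pi_*)$. If $n$ is bounded, only the term $j=0$ survives, and $s_0\to-\infty$ in probability. Both contradict $\mathcal E>T_n$. So we may assume $A_+\ge c$. The last two expansions now give
$$y_\pm=\pm h+2ve^{\pm h}/\sinh h+O(\epsilon),\qquad\operatorname{Var}s_j\le C\kappa.\tag{19}$$

Write $2A_-=1+\alpha$, so that $\alpha=o(\sqrt\epsilon)$. With $x=n-2j$,
$$\pi_j/\pi_*\le\exp\big(-x^2/(4n)+(\alpha+\epsilon)x-\kappa\big)\le\exp\big(n(\alpha+\epsilon)^2-\kappa\big)\le e^{-\kappa/3}.\tag{20}$$

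**Step 2: removing the noise.** For a small fixed $\delta$ and large $h$, the explicit form of $w$ gives
$$w(x)\le\tfrac12+a_hx+a_h^2x^2-\delta\min(x^2,1)\qquad\text{for all }x.$$
The means $x_j=Es_j$ extend to an arithmetic progression of step $2\ell$. Choose $j_0\in\mathbb Z$ with $y:=x_{j_0}\in[-\ell,\ell]$, and set $\pi_j=0$ for $j\notin[0,n]$.

For $j\ne j_0$, Taylor's formula and Chebyshev's inequality give $Ew(s_j)\le w(x_j)+C\kappa/x_j^2$. For $j=j_0$, use the displayed bound together with $\min(y^2,1)\le2\min(s_j^2,1)+2(s_j-y)^2$. Altogether,
$$\frac{\mathcal E}{M_*^n}\le\pi_{j_0}\Big[\tfrac12+a_hy-\tfrac\delta3\min(y^2,1)\Big]+e^{-y}\sum_{k\ge1}\pi_{j_0+k}e^{-2\ell k}+C\delta\kappa\,\pi_*e^{-\kappa/3},\tag{21}$$
where $C$ does not depend on $\delta$.

**Step 3: localization.** Bound every $\pi_j$ in (21) by (20), and use the three estimates
$$a_\ell(e^{-y}-1+y)=o(\min(y^2,1)),\qquad\ell|a_\ell-a_h|=o(\sqrt\epsilon),\qquad a_h-a_*=o(1/n).$$
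Since $\sqrt\epsilon\le\kappa+1/n$, this gives
$$\mathcal E/T_n\le e^{-\kappa/3}\big(1+C\delta\kappa+o(\kappa+1/n)\big).$$
For small $\delta$, the assumption $\mathcal E>T_n$ forces $n\kappa\to0$. By (19), $x_{n/2}=O(\sqrt{n\kappa})\to0$. So $j_0=n/2$ and $y=\frac n2(y_++y_-)\to0$.

**Step 4: exact cancellation.** Now $\pi_{n/2+k}\le\pi_*e^{-\kappa}q_k(A_+/A_-)^k$. By Step 1,
$$e^{-2\ell}A_+/A_-=e^{-2h}\Big(1-\frac{2y}n\coth h+O(\epsilon)\Big).$$
The recursion $q_{k+1}(n/2+k+1)=q_k(n/2-k)$ makes the following sum telescope:
$$\sum_{k\ge1}q_ke^{-2hk}\Big(1+\frac{2k}n\coth h\Big)=a_h .$$
Hence $\sum_{k\ge1}q_k(e^{-2\ell}A_+/A_-)^k=a_*-(a_h-a_*)y+o(\epsilon)$.

Insert this in (21). The terms linear in $y$ cancel, and the quadratic term is negative. Therefore
$$\mathcal E/T_n\le e^{-\kappa}(1+o(\kappa))+C\delta\kappa\le1$$
for small $\delta$, which is a contradiction. ∎
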